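\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=215mm]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem*{corol*}{Corollary}

\title[The Artin--Springer theorem in Schur index $4$]{The
  Artin--Springer theorem for symplectic involutions\\ in Schur index $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of the Artin--Springer theorem for groups of
type~$\mathsf{C}$ whose Tits algebra has Schur index~$4$: an anisotropic
even hermitian form over a biquaternion division algebra with symplectic
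involution remains anisotropic over the function field of the Albert
quadric, and over every odd-degree extension of the base field. There is
no restriction on the rank, on the characteristic or on the Galois group
of the extension.
\end{abstract}

\maketitle

An anisotropic quadratic form acquires no nontrivial zero in a field
extension of odd degree. This is the theorem of Artin and Springer,
see~\cite{Sp} and~\cite[Cor.~18.5]{EKM}. Twisted forms of orthogonal and
symplectic groups are described by algebras with involution, and for them
the corresponding statement is a long-standing problem, discussed
in~\cite[\S\,7]{ABGV} and~\cite{BQM}:

\begin{question}
  Let $A$ be a central simple algebra over a field $k$, with an anisotropic
  orthogonal\footnote{In characteristic~$2$, orthogonal involutions are to be
  replaced by quadratic pairs.} or symplectic involution. Does the involution
  stay anisotropic over every extension of $k$ of odd degree?
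\end{question}

The Schur index of $A$ is a power of~$2$, and the answer is positive when
it is at most~$2$. For symplectic involutions this comes from Jacobson's
observation that a hermitian form over a quaternion algebra is governed by
a quadratic form. For orthogonal involutions it is a theorem of
Parimala--Sridharan--Suresh~\cite{PSS}. Direct proofs of the latter, valid in every
characteristic, were found by Qu\'eguiner-Mathieu and Tignol~\cite{QT} and
by Nokhodkar~\cite{No1}.

The results known in higher index restrict the conclusion, the algebra or
the extension. Bayer-Fluckiger and Lenstra~\cite{BL} showed that
non-hyperbolic involutions stay non-hyperbolic. Black and
Qu\'eguiner-Mathieu~\cite{BQM} treated certain algebras of small degree, and
Nokhodkar~\cite{No2} recently settled the case of Galois extensions. In
another direction, Karpenko~\cite{Kar2} proved that an orthogonal involution
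that is isotropic over all the splitting fields of $A$ is isotropic over some
extension of odd degree. For symplectic involutions the same holds with the
fields that reduce the index to~$2$ in place of the splitting fields: see
Tignol's appendix to~\cite{Kar2}, and~\cite[Th.~3.2]{BDQ}. To our knowledge, the question has not been answered
for either type of involution in any index greater than~$2$.

We answer it for symplectic involutions in index~$4$. Recall that a division
algebra $D$ of degree~$4$ and exponent~$2$ carries a $6$-dimensional quadratic
form, its Albert form, and that the function field of the corresponding
quadric is generic among the fields over which the index of $D$ drops.

\begin{thm}
  Let $D$ be a central division algebra of degree~$4$ with a symplectic
  involution, over an arbitrary field $k$. Every anisotropic even hermitian
  space over $D$ remains anisotropic over the function field of the Albert
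  quadric of $D$, and over every field extension of $k$ of odd degree.
\end{thm}

\begin{corol*}
  Let $A$ be a central simple algebra of Schur index at most~$4$ over an
  arbitrary field, and let $\sigma$ be a symplectic involution on $A$. The Witt
  index of $\sigma$, hence also the Tits index of $\Sp(A,\sigma)$, does not change under
  field extensions of odd degree. In particular, a variety of parabolic subgroups of
  $\Sp(A,\sigma)$ that has a zero-cycle of odd degree has a rational point.
\end{corol*}

For orthogonal involutions of index~$4$, which form the first open case of the
problem considered in~\cite{QT}, we have no answer. The two types compare as
follows when $\charac k\neq2$. Tensoring with the generic quaternion algebra
over $k(\!(x)\!)(\!(y)\!)$, as in Tignol's appendix to~\cite{Kar1}, doubles the
index and turns an anisotropic orthogonal involution into an anisotropic
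symplectic one. Our theorem thus contains the index~$2$ theorem
of~\cite{PSS}, whereas the orthogonal case in index~$4$ is an instance of the
symplectic case in index~$8$.

The proof is elementary, and does not use any of the results above except the
classical Artin--Springer theorem. A hermitian form $h$ as in the theorem takes its values
$h(v,v)$ in a $6$-dimensional space $S$, so isotropy amounts to the
vanishing of six quadratic forms. We consider more generally the condition
$h(v,v)\in P$ for a subspace $P\subset S$. When $P$ is a hyperplane this is a
single quadratic equation. We then lower the dimension of $P$ one unit at a
time, by a statement in the style of the Amer--Brumer
theorem~\cite[Th.~17.14]{EKM}: if $h$ has a value in $P+k(t)(b_0+tb_1)$ over
$k(t)$, then it has a value in $P$ over $k$.

This statement is proved by splitting off the leading coefficient of a polynomial solution
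and lowering the degree inside the line that it spans. That strategy goes
back to Rost~\cite{R} and is the one followed in~\cite{QT}. The idea of applying it
to a subspace of values that moves with $t$ is taken from Nokhodkar~\cite{No1}, who
carries out one such step over a quaternion algebra. In these papers the degree
is lowered by an explicit conjugation in a quadratic subfield. The new ingredient
here is Proposition~\ref{prop:key}, which lowers the degree over a biquaternion
algebra. It produces the new polynomial as an intertwiner between two
quadratic elements of $D[t]$, whose existence follows from the Riemann--Roch
theorem on the projective line.

The first section collects the facts we need on the Albert form and relates
the values of $h$ to its isotropy over function fields of quadrics. The second section is devoted
to Proposition~\ref{prop:key}. The theorem is proved in~\S\,\ref{sec:proof},
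together with an excellence property for the smooth linear sections of the
Albert quadric.

\subsection*{Notation}
Our references for algebras with involution and quadratic forms are~\cite{BoI}
and~\cite{EKM}. Throughout, $D$ is a central division algebra of degree~$4$ over
a field $k$, and $d\mapsto d^*$ is a symplectic involution on $D$. Scalar
extension to a field $E$ is indicated by a subscript, and the involution is
extended $E$-linearly. We often use that $D_E$ is again a division algebra if
$E/k$ is purely transcendental or of odd degree. The \emph{rank} of an element
of $D_E$ is its rank as a $4\times4$ matrix over a splitting field.

\section{Even hermitian forms and the Albert form}
\label{sec:forms}

\subsection{The Albert form}
\label{subsec:albert}

The following facts are in~\cite[\S\,2.A and \S\,16]{BoI}. The space of
symmetrized elements
\[
  S=\{d+d^*\mid d\in D\}
\]
has dimension~$6$, contains $1$, and satisfies $d^*Sd\subset S$ for all $d\in D$.
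It carries a linear form $T$ and a quadratic form $N$, the pfaffian trace and
norm, such that each $s\in S$ is a root of $X^2-T(s)X+N(s)$. The square of
this polynomial is the reduced characteristic polynomial of $s$, and
$T(d+d^*)=\Trd_D(d)$ for $d\in D$. The form $N$ is an Albert form of $D$. It is
anisotropic, its polar form $B$ is nonsingular, and the \emph{Albert quadric} is
the smooth quadric $N=0$ in $\mathbb{P}(S)$.

For $s\in S$, let $\overline s=T(s)-s\in S$, so that
$s\overline s=\overline ss=N(s)$. Polarizing this equation, and then multiplying on
the right by $\overline s$, we obtain for $s$, $s'\in S$
\begin{align}
  \label{eq:polar}
  \overline s\,s'+\overline{s'}\,s&=B(s,s'),\\
  \label{eq:triple}
  \overline s\,s'\,\overline s&=B(s,s')\,\overline s-N(s)\,\overline{s'}.
\end{align}
These identities persist under scalar extension. A nonzero element $s\in S_E$
with $N(s)=0$ has rank~$2$, as does a nonzero alternating $4\times4$ matrix with
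vanishing pfaffian.

\subsection{Even hermitian spaces}
\label{subsec:herm}

An \emph{even hermitian space} over $D$ is a finite-dimensional right
$D$-vector space $V$ with a biadditive map $h\colon V\times V\to D$ such that
\[
  h(vd,wd')=d^*h(v,w)d',\qquad h(w,v)=h(v,w)^*,\qquad h(v,v)\in S
\]
for $v$, $w\in V$ and $d$, $d'\in D$. The last condition is automatic if
$\charac k\neq2$. We write $\varphi(v)=h(v,v)$. Thus $\varphi\colon V\to S$ is a
quadratic map of $k$-vector spaces. For a field extension $E/k$, the form $h_E$
is \emph{isotropic} if $\varphi(v)=0$ for some nonzero $v\in V_E$. The symplectic
involutions on $\End_D(V)$ are the adjoints of the nonsingular even hermitian
forms, and such an involution is isotropic if and only if the form is,
see~\cite[(4.2) and \S\,6.A]{BoI}.

We shall need to scale forms. If $a\in S$ is nonzero, then $d\mapsto a^{-1}d^*a$
is a symplectic involution on $D$ whose space of symmetrized elements is
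$a^{-1}S$, see~\cite[(2.7)]{BoI}. The map $a^{-1}h$ is an even hermitian form for
this involution.

\subsection{Values in a subspace}
\label{subsec:values}

Let $P\subset S$ be a $k$-subspace. We say that $h$ is \emph{$P$-isotropic} if
$\varphi(v)\in P$ for some nonzero $v\in V$. For $P=0$ this is isotropy in the
usual sense. Let $P^\perp\subset S$ be the orthogonal of $P$ with respect to $B$.

\begin{lemma}
  \label{lem:values}
  (a) If $h$ is $P$-isotropic, then $h_E$ is isotropic for every extension
  $E/k$ over which the restriction of $N$ to $P^\perp$ is isotropic.\\
  (b) The converse holds if $P$ has codimension~$2$.
\end{lemma}

\begin{proof}
  Let $n\in P^\perp_E$ be nonzero with $N(n)=0$. If $v\in V$ is nonzero, then
  $v\overline n\neq0$ because $v$ generates a free $D_E$-module,
  and~\eqref{eq:triple} gives
  \begin{equation}
    \label{eq:vn}
    \varphi(v\overline n)=B\bigl(n,\varphi(v)\bigr)\,\overline n.
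  \end{equation}
  This proves (a).

  For (b), let $n_0$, $n_1$ be a base of $P^\perp$. Since $N$ is anisotropic,
  $N(n_0+Xn_1)$ is an irreducible quadratic polynomial. Let $E=k(\theta)$ be
  obtained by adjoining a root, and let $n=n_0+\theta n_1$. The left ideal
  $D_E\overline n$ is proper and $D_E$ has dimension~$2$ as a left $D$-vector
  space, so $D_E\overline n=D\overline n$. It follows that
  $V_E\overline n=V\overline n$. By hypothesis there is a nonzero $w\in V_E$ with
  $\varphi(w)=0$. As $D_E$ is simple, we have $wd\overline n\neq0$ for some
  $d\in D_E$. Write $wd\overline n=v\overline n$ with $v\in V$. Then $v\neq0$ and
  $\varphi(v\overline n)=0$, so~\eqref{eq:vn} yields
  \[
    B\bigl(n_0,\varphi(v)\bigr)+\theta\,B\bigl(n_1,\varphi(v)\bigr)=0.
  \]
  Both coefficients lie in $k$, hence both vanish, and $\varphi(v)\in P$.
\end{proof}

\section{Hermitian squares of polynomials}
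\label{sec:squares}

Let $t$ be a central indeterminate with $t^*=t$. The degree map on $D[t]$ is
additive on products, and $D[t]$ is a subring of the division algebra
$D(t)=D_{k(t)}$. For $\zeta\in D[t]$, the hermitian square $\zeta^*\zeta$ lies in
$S[t]$. The goal of this section is the following result.

\begin{prop}
  \label{prop:key}
  Let $\zeta=t^e+\zeta_1t^{e-1}+\cdots+\zeta_e\in D[t]$ with $e\geq1$, let
  $c\in k$, and let
  \[
    x=c-\zeta_1-\zeta_1^*\in S.
  \]
  If $x\notin k$, there is a nonzero $\eta\in D[t]$ such that
  \[
    \deg\eta<e\qquad\text{and}\qquad \zeta^*\zeta-\eta^*\eta\in k[t]\cdot(t-x).
  \]
\end{prop}

After two preliminary lemmas, we prove it in~\S\,\ref{subsec:general} when
$\zeta$ and $c$ are in general position. The remaining cases are obtained by
specialization in~\S\,\ref{subsec:special}.

\subsection{Two lemmas}

The first lemma shows in particular that a polynomial $\eta$ satisfying the last
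condition in Proposition~\ref{prop:key} is automatically nonzero.

\begin{lemma}
  \label{lem:nosquare}
  If $x\in S\setminus k$ and $\xi\in D[t]$ is nonzero, then
  $\xi^*\xi\notin k[t]\cdot(t-x)$.
\end{lemma}

\begin{proof}
  Suppose $\xi^*\xi=\nu\cdot(t-x)$ with $\nu\in k[t]$ and $\xi\neq0$ of minimal degree.
  Then $\deg\nu=2\deg\xi-1$, so $\nu$ has an irreducible factor $\pi$ of odd
  degree. The ring $D[t]/(\pi)$ is a division algebra in which $\xi^*\xi$
  vanishes, hence $\xi=\pi\xi_0$ with $\xi_0\in D[t]$. Apply to the equation
  $\pi^2\xi_0^*\xi_0=\nu\cdot(t-x)$ a linear form on $S$ that vanishes on $1$ but
  not on $x$. We find that $\pi^2$ divides $\nu$, so
  $\xi_0^*\xi_0\in k[t]\cdot(t-x)$. This contradicts the minimality of $\deg\xi$.
\end{proof}

\begin{lemma}
  \label{lem:RR}
  Let $M$ be a symmetric matrix of order $2n$ over $k[t]$, with entries of degree at
  most $2e$. Assume that $M$ has rank $n$ over $k(t)$, and rank less than $n$
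  modulo some irreducible polynomial. Then the kernel of $M$ contains a nonzero
  vector of polynomials of degree less than $e$.
\end{lemma}

\begin{proof}
  View $M$ as a symmetric bilinear form on the trivial bundle $\mathcal O^{2n}$
  over $\mathbb P^1_k$, with values in $\mathcal O(2e)$. Its radical $\mathcal K$ is a
  subbundle of rank $n$. Let $\mathcal Q=\mathcal O^{2n}/\mathcal K$. Since $M$ is
  symmetric, it induces an injective map $\mathcal Q\to\mathcal Q^\vee(2e)$. This map is
  not an isomorphism, for otherwise $M$ would have rank $n$ at every point.
  Therefore $\deg\mathcal Q<-\deg\mathcal Q+2en$, which means that
  $\deg\mathcal K=-\deg\mathcal Q>-en$. By the Riemann--Roch theorem,
  \[
    \dim H^0\bigl(\mathbb P^1_k,\mathcal K(e-1)\bigr)\geq\deg\mathcal K+n(e-1)+n>0.
    \qedhere
  \]
\end{proof}

\subsection{General position}
\label{subsec:general}

Let $\zeta$, $c$ and $x\notin k$ be as in Proposition~\ref{prop:key}, and put
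\[
  b=t-x,\qquad \mu=t^{2e-2}(t+c),\qquad f=\zeta^*\zeta-\mu b\in S[t].
\]
By the definition of $x$, the terms of degree $2e$ and $2e-1$ in $f$ cancel, so
$\deg f\leq2e-2$. Let also
\[
  m=N(b)=t^2-T(x)t+N(x)\in k[t]\qquad\text{and}\qquad \tau=B(b,f)\in k[t].
\]
The polynomial $m$ is the minimal polynomial of $x$, hence it is irreducible. By
\eqref{eq:triple},
\begin{equation}
  \label{eq:bfb}
  \overline b\,f\,\overline b=\tau\overline b-m\overline f.
\end{equation}
We say that the pair $(\zeta,c)$ is in \emph{general position} if the following
conditions hold:
\begin{enumerate}
\item[(i)] $m$ is separable;
\item[(ii)] $m$ does not divide $\tau$;
\item[(iii)] $f(t_0)$ and $b(t_0)$ are linearly independent for every $t_0$ in an
  algebraic closure of $k$;
\item[(iv)] the coefficient of $t^{2e-2}$ in $f$ is not in $k$.
\end{enumerate}

When (i) holds, let $K=k[t]/(m)$, let $\theta\in K$ be the image of $t$, and let
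$\theta'\in K$ be the other root of $m$. Put $\rho=\theta-\theta'\in K^\times$ and
\[
  \varepsilon=\rho^{-1}(x-\theta')\in S_K.
\]
This is an idempotent of rank~$2$, and
\begin{equation}
  \label{eq:eps}
  b(\theta)\,\varepsilon=0,\qquad \overline b(\theta)=\rho\,\varepsilon,\qquad
  \varepsilon\,\zeta(\theta)^*\zeta(\theta)\,\varepsilon
  =\varepsilon f(\theta)\varepsilon=\rho^{-1}\tau(\theta)\,\varepsilon,
\end{equation}
where the last equality comes from~\eqref{eq:bfb}.

\begin{lemma}
  \label{lem:general}
  Proposition~\ref{prop:key} holds if $(\zeta,c)$ is in general position.
\end{lemma}

\begin{proof}
  The proof revolves around the element
  \[
    r=\zeta\,\overline b\,\zeta^*-\mu m\in S[t].
  \]
  Since $\zeta\overline bf=\zeta\overline b(\zeta^*\zeta-\mu b)$, we have
  \begin{equation}
    \label{eq:conj}
    \zeta\,\overline bf=r\,\zeta.
  \end{equation}
  Comparing degrees gives $\deg r\leq2e-1$. Moreover $r\notin k(t)$, since
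  otherwise $\overline bf=r$ and $f\in k(t)b$, contrary to~(iii). Multiplying
  \eqref{eq:bfb} on the right by $f$ shows that $\overline bf$ is a root of
  $X^2-\tau X+mN(f)$, and so is its conjugate $r$. Therefore
  \begin{equation}
    \label{eq:r}
    T(r)=\tau\qquad\text{and}\qquad N(r)=mN(f).
  \end{equation}
  Let $R=k(t)(r)$, a quadratic extension of $k(t)$ in $D(t)$. Its centralizer $C$
  in $D(t)$ has dimension~$8$ over $k(t)$. By~\eqref{eq:conj}, the solutions
  $\xi\in D(t)$ of the equation
  \begin{equation}
    \label{eq:inter}
    \xi\,\overline bf=r\,\xi
  \end{equation}
  are the elements of $C\zeta$.
  \medbreak

  \noindent\emph{Step 1: Equation~\eqref{eq:inter} has a nonzero solution
  $\xi\in D[t]$ with $\deg\xi<e$.}
  Consider the $k[t]$-linear map $\Theta\colon D[t]\to D[t]$ defined by
  \[
    \Theta(\xi)=(\xi\,\overline bf-r\,\xi)\,\overline b
    =\overline r\,\xi\,\overline b-m\,\xi\,\overline f.
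  \]
  The two expressions agree by~\eqref{eq:bfb} and~\eqref{eq:r}. The first shows that
  $\Theta$ has kernel $C\zeta$ over $k(t)$, hence rank~$8$. The second shows that
  the bilinear form
  \[
    (\xi,\xi')\mapsto\Trd\bigl(\xi^*\,\Theta(\xi')\bigr)
  \]
  is symmetric: indeed $\overline r$, $\overline b$ and $\overline f$ are fixed by the
  involution, and the reduced trace is invariant under the involution and under
  cyclic permutations. The matrix of this form in a $k$-base of $D$ has
  order~$16$ and entries of degree at most $2e$. Since
  $(\xi,\xi')\mapsto\Trd(\xi^*\xi')$ is nonsingular on $D$, this matrix has the same
  kernel as $\Theta$, over $k(t)$ as well as modulo $m$.

  Modulo $m$, the map $\Theta$ is
  $\xi\mapsto\overline r(\theta)\,\xi\,\overline b(\theta)$. Now $\overline b(\theta)$
  has rank~$2$, and $\overline r(\theta)$ has rank at most~$2$ by~\eqref{eq:r}.
  So $\Theta$ has rank at most~$4$ modulo $m$. Lemma~\ref{lem:RR}, with $n=8$, gives
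  the required $\xi$. We fix it for the rest of the proof.
  \medbreak

  \noindent\emph{Step 2: We have $\xi^*\xi=\alpha f+\beta b$ with
  $\alpha\in k^\times$ and $\beta\in k[t]$.}
  We first check that $C\cap S_{k(t)}\subset R$. If $s\in S_{k(t)}$ commutes with
  $r$, then~\eqref{eq:polar} reads
  \[
    (\tau-2r)\,s=B(r,s)-T(s)\,r.
  \]
  The element $\tau-2r\in R$ is nonzero, because its square $\tau^2-4mN(f)$ is not
  divisible by $m$, by~(ii). Hence $s\in R$.

  Write $\xi=y\zeta$ with $y\in C$. As $r^*=r$, we also have $y^*\in C$, and
  therefore $y^*y\in C\cap S_{k(t)}\subset R$. The field $R$ is spanned over $k(t)$
  by $1$ and the inverse of $\zeta\overline b\zeta^*=r+\mu m$, and
  \[
    \zeta^*(\zeta\,\overline b\,\zeta^*)^{-1}\zeta=\overline b^{\,-1}=m^{-1}b.
  \]
  Consequently $\xi^*\xi=\zeta^*(y^*y)\zeta$ is a $k(t)$-linear combination of
  $\zeta^*\zeta=f+\mu b$ and $b$. So we may write $\xi^*\xi=\alpha f+\beta b$ with
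  $\alpha$, $\beta\in k(t)$.

  A pole of $\alpha$ or $\beta$ at a finite point $t_0$ would give a linear relation between
  $f(t_0)$ and $b(t_0)$, so $\alpha$, $\beta\in k[t]$ by~(iii). If $\alpha$ were not
  constant, then $\alpha f$ would have degree greater than $2e-2$, and its leading
  coefficient would not be in $k$, by~(iv). Its leading term could not cancel
  against that of $\beta b$, whose coefficient is in $k$. This is impossible since
  $\deg\xi^*\xi\leq2e-2$. Thus $\alpha\in k$, and $\alpha\neq0$ by
  Lemma~\ref{lem:nosquare}.
  \medbreak

  \noindent\emph{Step 3: There exists $d\in D$ such that $d^*d=\alpha$.}
  Multiply~\eqref{eq:inter} on the right by $\overline b$ and reduce modulo $m$.
  By~\eqref{eq:bfb} and the definition of $r$, we get
  \[
    \tau\,\xi\,\overline b\equiv\zeta\,\overline b\,\zeta^*\xi\,\overline b\pmod m.
  \]
  Since $\tau(\theta)\neq0$ and $\overline b(\theta)=\rho\varepsilon$, it follows that
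  \[
    \xi(\theta)\,\varepsilon=\zeta(\theta)\,\varepsilon\,u\qquad\text{where}\quad
    u=\rho\,\tau(\theta)^{-1}\varepsilon\,\zeta(\theta)^*\xi(\theta)\,\varepsilon
    \in\varepsilon D_K\varepsilon.
  \]
  We compute the hermitian square of each side with~\eqref{eq:eps}. By Step~2, the left side
  gives $\alpha\rho^{-1}\tau(\theta)\varepsilon$, while the right side gives
  $\rho^{-1}\tau(\theta)u^*u$. Hence $u^*u=\alpha\varepsilon$.

  Let $\Delta\subset D$ be the centralizer of $x$. It is stable under the
  involution and commutes with $\varepsilon$. The map $d\mapsto d\varepsilon$ is a
  homomorphism of $k$-algebras with involution
  $\Delta\to\varepsilon D_K\varepsilon$. It is injective because $\Delta$ is a division
  algebra, and bijective because both sides have dimension~$8$ over $k$. Thus
  $u=d\varepsilon$ for some $d\in\Delta$, and $d^*d=\alpha$.
  \medbreak

  To conclude, let $\eta=d^{-1}\xi$, which is nonzero of degree less than $e$.
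  We have $dd^*=\alpha$, so
  \[
    \eta^*\eta=\alpha^{-1}\xi^*\xi=f+\alpha^{-1}\beta b
    \qquad\text{and}\qquad
    \zeta^*\zeta-\eta^*\eta=(\mu-\alpha^{-1}\beta)\,b.\qedhere
  \]
\end{proof}

\subsection{Specialization}
\label{subsec:special}

Once a $k$-base of $D$ is chosen, a pair $(\zeta,c)$ with $\zeta$ monic of degree
$e$ is given by $\ell=16e+1$ coordinates. The \emph{generic pair} is the pair over the
rational function field $k(u_1,\ldots,u_\ell)$ whose coordinates are the
indeterminates $u_1$, \ldots, $u_\ell$.

\begin{lemma}
  \label{lem:generic}
  If $e\geq2$, the generic pair is in general position.
\end{lemma}

\begin{proof}
  Let $k'=k(u_1,\ldots,u_\ell)$, with algebraic closure $\Omega$. Let $k_0\subset k'$
  be the field generated over $k$ by $c$ and the coordinates of $\zeta_1$, \ldots,
  $\zeta_{e-1}$. Since $e\geq2$, the element $x$ and the polynomials $b$, $m$ are
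  defined over $k_0$. Clearly $x\notin k'$.

  Condition~(i) needs a proof only if $\charac k=2$, and then
  $T(x)=\Trd(\zeta_1)\neq0$. Condition~(iv) holds because the coefficient of
  $t^{2e-2}$ in $f$ is $\zeta_2+\zeta_2^*+\zeta_1^*\zeta_1+cx$, and
  $\zeta_2+\zeta_2^*$ is a generic element of $S$ over the field generated by $c$
  and the coordinates of $\zeta_1$.

  The root $\theta$ of $m$ is algebraic over $k_0$, so the coordinates of
  $\zeta(\theta)$ are algebraically independent over $k_0(\theta)$. The polynomial
  map $w\mapsto\varepsilon w^*w\varepsilon$ is defined over $k_0(\theta)$ and does
  not vanish at $w=1$. Hence it does not vanish at $\zeta(\theta)$,
  and~\eqref{eq:eps} shows that $\tau(\theta)\neq0$. This is~(ii).

  Finally, let $t_0\in\Omega$. We have $b(t_0)\neq0$ since $x\notin k'$, so~(iii)
  fails at $t_0$ only if $\zeta(t_0)$ lies in the closed set
  \[
    Z=\{w\in D_\Omega\mid w^*w\in\Omega\,b(t_0)\},
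  \]
  which is given by equations with coefficients in $k_0(t_0)$. We claim that
  $\dim Z\leq14$. On the open set $D_\Omega^\times\simeq\GL_4$, the fibers of
  $w\mapsto w^*w$ are cosets of $\Sp_4$, so $Z\cap D_\Omega^\times$ has dimension at
  most~$11$. The singular elements form an irreducible hypersurface. It is not
  contained in $Z$, because it contains $\varepsilon$ and $1-\varepsilon$, which are
  their own hermitian squares and are not proportional. The claim follows. On the other hand,
  the coordinates of $\zeta(t_0)$ generate $k'(t_0)$ over $k_0(t_0)$. As $k'(t_0)$ has
  transcendence degree~$16$ over $k_0$, it has transcendence degree at least~$15$
  over $k_0(t_0)$. Therefore $\zeta(t_0)\notin Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  If $e=1$ we may take $\eta=\zeta_1-c$, since a direct computation gives
  $\zeta^*\zeta-\eta^*\eta=(t+c)(t-x)$.

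  Suppose $e\geq2$, and let $a_1$, \ldots, $a_\ell\in k$ be the coordinates of
  $(\zeta,c)$. For $0\leq i\leq\ell$, let $(\zeta^{(i)},c^{(i)})$ be the pair over
  $k_i=k(u_1,\ldots,u_i)$ with coordinates
  $u_1,\ldots,u_i,a_{i+1},\ldots,a_\ell$. The corresponding element $x^{(i)}$
  specializes to $x$, so $x^{(i)}\notin k_i$, and $D_{k_i}$ is a division algebra. By
  Lemmas~\ref{lem:general} and~\ref{lem:generic}, the proposition holds for
  $i=\ell$. It suffices to show that if it holds for some $i\geq1$, then it holds
  for $i-1$.

  So, assume that
  \[
    \zeta^{(i)*}\zeta^{(i)}-\eta^*\eta=\nu\cdot(t-x^{(i)})
    \qquad\text{with $\eta\in D_{k_i}[t]$, $\deg\eta<e$ and $\nu\in k_i[t]$.}
  \]
  Let $O$ be the localization of $k_{i-1}[u_i]$ at $\pi=u_i-a_i$, and let $n\geq0$ be
  the least integer such that $\pi^n\eta$ has its coefficients in $D\otimes_kO$.
  Multiply the equation by $\pi^{2n}$. Its left side then has integral
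  coefficients, hence so has $\pi^{2n}\nu$, because $t-x^{(i)}$ is monic with integral
  coefficients. If $n>0$, reduction modulo $\pi$ gives a nonzero polynomial
  over $D_{k_{i-1}}$ whose hermitian square lies in
  $k_{i-1}[t]\cdot(t-x^{(i-1)})$, contradicting Lemma~\ref{lem:nosquare}. Hence
  $n=0$, and the reduction of $\eta$ modulo $\pi$ has the required properties for
  $i-1$.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

In this section, $(V,h)$ is an even hermitian space over $D$ and $P$ is a
$k$-subspace of $S$. We first use Proposition~\ref{prop:key} to obtain the analogue of the
Amer--Brumer theorem announced in the introduction.

\begin{prop}
  \label{prop:AB}
  Let $b_0$, $b_1\in S$ be linearly independent modulo $P$, and let
  \[
    P'=P_{k(t)}+k(t)(b_0+tb_1)\subset S_{k(t)}.
  \]
  If $h_{k(t)}$ is $P'$-isotropic, then $h$ is $P$-isotropic.
\end{prop}

\begin{proof}
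  Suppose that $h$ is not $P$-isotropic. Clearing denominators, we find a nonzero
  $v\in V[t]$ with $\varphi(v)\in P'$. Choose it of minimal degree $e$, and let
  $z\in V$ be its leading coefficient. We have
  \[
    \varphi(v)\equiv\nu\cdot(b_0+tb_1)\pmod{P_{k(t)}}
  \]
  for some $\nu\in k(t)$. Applying a linear form that vanishes on $P$ and $b_1$ but
  not on $b_0$, we see that $\nu\in k[t]$. The coefficient of $t^{2e}$ in
  $\varphi(v)$ is $\varphi(z)\notin P$. Therefore $\deg\nu=2e-1$, so $e\geq1$, and
  $\varphi(z)\equiv\nu_0b_1\pmod P$, where $\nu_0$ is the leading coefficient of $\nu$.

  Multiplying $h$, $S$, $P$, $b_0$ and $b_1$ on the left by $\varphi(z)^{-1}$ and changing the
  involution as in~\S\,\ref{subsec:herm}, we may assume $\varphi(z)=1$. Let
  $x_0=-\nu_0b_0$. Then $1$ and $x_0$ are linearly independent modulo $P$, we have
  $P'=P_{k(t)}+k(t)(t-x_0)$, and
  \begin{equation}
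    \label{eq:phiv}
    \varphi(v)\equiv(t^{2e-1}+ct^{2e-2}+\cdots)(t-x_0)\pmod{P[t]}
  \end{equation}
  for some $c\in k$.

  Now, let $\zeta=h(z,v)\in D[t]$ and $w=v-z\zeta$. The polynomial
  $\zeta=t^e+\zeta_1t^{e-1}+\cdots$ is monic of degree $e$, while $\deg w<e$ and
  $h(z,w)=0$. Hence
  \[
    \varphi(v)=\zeta^*\zeta+\varphi(w)\qquad\text{with}\quad\deg\varphi(w)\leq2e-2.
  \]
  Comparing the coefficients of $t^{2e-1}$ in~\eqref{eq:phiv}, we obtain
  $\zeta_1+\zeta_1^*\equiv c-x_0\pmod P$. Thus the element $x=c-\zeta_1-\zeta_1^*$
  is congruent to $x_0$ modulo $P$. In particular, $x\notin k$ and $t-x\in P'$.

  Let $\eta$ be given by Proposition~\ref{prop:key}, and let $v'=z\eta+w$. This vector
  has degree less than $e$, and it is nonzero since $h(z,v')=\eta$. Moreover,
  \[
    \varphi(v)-\varphi(v')=\zeta^*\zeta-\eta^*\eta\in k[t]\cdot(t-x)\subset P',
  \]
  so $\varphi(v')\in P'$. This contradicts the minimality of $e$.
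\end{proof}

Let $Y_P\subset\mathbb P(P^\perp)$ be the quadric $N=0$. It is a linear section of the
Albert quadric, which is $Y_0$.

\begin{prop}
  \label{prop:main}
  If $P$ has codimension at least~$2$ in $S$, the following conditions are equivalent:
  \begin{enumerate}
  \item[(a)] $h$ is $P$-isotropic;
  \item[(b)] $h_L$ is $P_L$-isotropic for some extension $L/k$ of odd degree;
  \item[(c)] $h_E$ is isotropic for every extension $E/k$ such that
    $Y_P(E)\neq\varnothing$.
  \end{enumerate}
  If $Y_P$ is smooth of positive dimension, they are also equivalent to:
  \begin{enumerate}
  \item[(d)] $h$ is isotropic over $k(Y_P)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Condition (a) trivially implies (b), and it implies (c) by
  Lemma~\ref{lem:values}(a). We prove the converses by induction on the codimension
  of $P$, for all base fields at once. Whenever $P$ has codimension at least~$2$, we
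  choose $b_0$, $b_1$ and $P'$ as in Proposition~\ref{prop:AB}. The codimension of
  $P'$ is one less than that of $P$, and $D_{k(t)}$ is a division algebra.

  For (b)$\Rightarrow$(a), the induction starts in codimension~$1$. In that case
  $P$ is the kernel of a linear form $\lambda$, and the assertion is the
  Artin--Springer theorem for the quadratic form $\lambda\circ\varphi$ on the
  $k$-vector space $V$. In higher codimension, (b) implies that $h_{L(t)}$ is
  $P'_{L(t)}$-isotropic. Since $L(t)/k(t)$ has odd degree, $h_{k(t)}$ is
  $P'$-isotropic by induction, and Proposition~\ref{prop:AB} yields~(a).

  For (c)$\Rightarrow$(a), the case of codimension~$2$ is
  Lemma~\ref{lem:values}(b). In higher codimension, $Y_{P'}$ is contained in
  $(Y_P)_{k(t)}$, so (c) holds for $h_{k(t)}$ and $P'$. Again $h_{k(t)}$ is
  $P'$-isotropic by induction, and (a) follows from Proposition~\ref{prop:AB}.

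  Finally, let $Y_P$ be smooth of positive dimension. It has a point over
  $k(Y_P)$, so (c) implies (d). Conversely, assume (d) and let $Y_P(E)\neq\varnothing$. Then $h$ is
  isotropic over $E(Y_P)$, which is a purely transcendental extension of $E$.
  But isotropy descends from $E'(u)$ to $E'$ for every field $E'\supset k$: the lowest
  nonzero coefficient of an isotropic vector in $V_{E'}[u]$ is isotropic. Hence
  $h_E$ is isotropic.
\end{proof}

\begin{proof}[Proof of the theorem]
  Take $P=0$ in Proposition~\ref{prop:main}. The two assertions are the
  contrapositives of (d)$\Rightarrow$(a) and (b)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of the corollary]
  If $A$ is split, then $\sigma$ is hyperbolic. Otherwise, $\sigma$ is adjoint to a
  nonsingular even hermitian form over a division algebra of degree~$2$ or~$4$ with
  symplectic involution. This form is the orthogonal sum of a hyperbolic form and an
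  anisotropic form $h_0$. Let $L/k$ be an extension of odd degree. The division
  algebra remains a division algebra over $L$, and $h_0$ remains anisotropic. In
  degree~$4$ this is the theorem, and in degree~$2$ it is the Artin--Springer theorem
  for the $k$-valued quadratic form $v\mapsto h_0(v,v)$. So neither the Schur index
  of $A$ nor the Witt index of $\sigma$ changes over $L$, and these two numbers
  determine the Tits index. Therefore, a variety of parabolic subgroups that has an
  $L$-point has a $k$-point. It remains to note that a zero-cycle of odd degree
  involves a closed point of odd degree.
\end{proof}

For nonzero $P$, Proposition~\ref{prop:main} describes the anisotropic kernel of $h$
over the function field of a linear section of the Albert quadric, and shows that it
is defined over $k$. We write $\langle p_1,\ldots,p_n\rangle$ for the diagonal hermitian
form with entries $p_1$, \ldots, $p_n\in S$.

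\begin{corol}
  \label{corol:exc}
  Assume that $Y_P$ is smooth of positive dimension and that $h$ is anisotropic. There is a
  decomposition
  \[
    h\simeq\langle p_1,\ldots,p_n\rangle\perp h_0\qquad\text{with $n\geq0$ and $p_1$, \ldots,
    $p_n\in P$,}
  \]
  in which the first summand becomes hyperbolic and $h_0$ remains anisotropic over
  $k(Y_P)$. In particular, $h$ becomes hyperbolic over $k(Y_P)$ if and only if it has
  a diagonalization with entries in $P$.
\end{corol}

\begin{proof}
  Choose a maximal family of pairwise orthogonal nonzero vectors $v_1$, \ldots, $v_n$
  with $p_i=\varphi(v_i)\in P$. Each $p_i$ is invertible since $h$ is anisotropic, so
  $h\simeq\langle p_1,\ldots,p_n\rangle\perp h_0$, where $h_0$ is not $P$-isotropic. By
  Proposition~\ref{prop:main}, $h_0$ is anisotropic over $E=k(Y_P)$.

  Let $s\in P_E^\perp$ be nonzero with $N(s)=0$. If $v\in V$ is nonzero and
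  $\varphi(v)\in P$, then~\eqref{eq:vn} shows that $v\overline sD_E$ is a totally
  isotropic submodule of $vD_E$. It has half the dimension of $vD_E$, since
  $\overline s$ has rank~$2$. Hence every form $\langle p\rangle$ with $p\in P$ nonzero becomes
  hyperbolic over $E$, and the corollary follows.
\end{proof}

\begin{thebibliography}{ABGV}

\bibitem[ABGV]{ABGV}
A.~Auel, E.~Brussel, S.~Garibaldi and U.~Vishne,
\emph{Open problems on central simple algebras},
Transform. Groups \textbf{16} (2011), 219--264.

\bibitem[BDQ]{BDQ}
D.~Barry, C.~De~Clercq and A.~Qu\'eguiner-Mathieu,
\emph{Isotropy of symplectic involutions and motivic equivalence for groups of type
$\mathsf C$}, arXiv:2610.25363.

\bibitem[BL]{BL}
E.~Bayer-Fluckiger and H.~W. Lenstra, Jr.,
\emph{Forms in odd degree extensions and self-dual normal bases},
Amer. J. Math. \textbf{112} (1990), 359--373.

\bibitem[BQM]{BQM}
J.~Black and A.~Qu\'eguiner-Mathieu,
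\emph{Involutions, odd degree extensions and generic splitting},
Enseign. Math. \textbf{60} (2014), 377--395.

\bibitem[EKM]{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev,
\emph{The algebraic and geometric theory of quadratic forms},
Amer. Math. Soc. Colloq. Publ., vol.~56, 2008.

\bibitem[Ka1]{Kar1}
N.~A. Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an appendix by
J.-P.~Tignol, Doc. Math., Extra volume: Andrei A.~Suslin sixtieth birthday (2010),
371--392.

\bibitem[Ka2]{Kar2}
N.~A. Karpenko, \emph{Isotropy of orthogonal involutions}, with an appendix by
J.-P.~Tignol, Amer. J. Math. \textbf{135} (2013), 1--15.

\bibitem[KMRT]{BoI}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol,
\emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ., vol.~44, 1998.

\bibitem[No1]{No1}
A.-H. Nokhodkar, \emph{An elementary proof of the Artin--Springer theorem for
generalized quadratic forms over quaternion algebras}, arXiv:2610.05120.

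\bibitem[No2]{No2}
A.-H. Nokhodkar, \emph{A Galois-type Springer theorem for hermitian and generalized
quadratic forms}, arXiv:2611.06177.

\bibitem[PSS]{PSS}
R.~Parimala, R.~Sridharan and V.~Suresh,
\emph{Hermitian analogue of a theorem of Springer},
J. Algebra \textbf{243} (2001), 780--789.

\bibitem[QT]{QT}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol,
\emph{A new proof of the Artin--Springer theorem in Schur index $2$},
arXiv:2504.16514.

\bibitem[Ro]{R}
M.~Rost, \emph{On quadratic forms isotropic over the function field of a conic},
Math. Ann. \textbf{288} (1990), 511--513.

\bibitem[Sp]{Sp}
T.~A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero},
C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

\end{thebibliography}

\end{document}
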